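\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\title{On independent domination of regular graphs without large complete bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it independent domination number} $i(G)$ of a graph $G$ is the size of a smallest maximal independent set, and the {\it domination number} $\gamma(G)$ is the size of a smallest dominating set.
Every $k$-regular graph $G$ satisfies $i(G)\le\frac12|V(G)|$, with equality for $K_{k,k}$.
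Cho, Choi, and Park lowered the constant to $\frac{k-1}{2k-1}$ when $K_{k,k}$ is excluded.

We prove that the independent domination number of a regular graph can be linear only if the graph contains a complete bipartite graph whose size is a power of the degree.
More precisely, let $2\le s\le t\le k^{1-\eta}$, where $\eta>0$ is fixed and $k\to\infty$.
All $k$-regular graphs $G$ without $K_{s,t}$ satisfy $i(G)=o(|V(G)|)$ if and only if $s=k^{o(1)}$.
For fixed $s$, we show that the supremum of $\frac{i(G)}{|V(G)|}$ over these graphs is $(s-1+o(1))\frac{\ln k}{k}$, and that the supremum of $\frac{i(G)}{\gamma(G)}$ is $(s-1+o(1))\ln k$.
This determines the order of magnitude of both quantities for every fixed forbidden subgraph.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple.
A set $S$ of vertices of a graph $G$ is {\it dominating} if every other vertex is adjacent to a vertex of $S$.
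The {\it domination number} $\gamma(G)$ is the size of a smallest dominating set, and the {\it independent domination number} $i(G)$ is the size of a smallest set that is both dominating and independent.
We refer to~\cite{GH} for a survey.

We study how large $i(G)$ can be when $G$ is $k$-regular.
It is well known that $\gamma(G)\le\frac{1+\ln(k+1)}{k+1}|V(G)|$, so the proportion of vertices needed for domination tends to zero as $k$ grows.
Independent domination behaves differently.
Rosenfeld~\cite{Ros} proved that $i(G)\le\frac12|V(G)|$, and $K_{k,k}$ attains this bound for every $k$.
Much of the subsequent work asks what is gained by ruling out this example.
The following theorem is due to Cho, Choi, and Park~\cite{CCP}, and for $k=3$ to Lam, Shiu, and Sun~\cite{LSS}.

\begin{theorem}[\cite{CCP,LSS}]\label{thm:ccp}
Let $k\ge3$. Every connected $k$-regular graph $G$ other than $K_{k,k}$ satisfies $i(G)\le\frac{k-1}{2k-1}|V(G)|$.
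\end{theorem}

More is known for cubic graphs.
Bre\v sar, Dravec, and Henning~\cite{BDH} obtained the constant $\frac38$ with one more exception, and Cho, Choi, Kwon, and Park~\cite{CCKP} obtained $\frac5{14}$ when $4$-cycles are forbidden.
For large $k$, the constant in Theorem~\ref{thm:ccp} approaches $\frac12$.
At the other extreme, Harutyunyan, Horn, and Verstra\"ete~\cite{HHV} recovered the bound for ordinary domination by forbidding all short cycles.

\begin{theorem}[\cite{HHV}]\label{thm:hhv}
Every $k$-regular graph $G$ with girth at least $5$ satisfies $i(G)\le\frac{\ln k+O(1)}{k}|V(G)|$.
\end{theorem}

Call a graph {\it $H$-free} if it has no subgraph, induced or not, isomorphic to $H$.
Let $c_k(H)$ be the supremum of $\frac{i(G)}{|V(G)|}$ over all $H$-free $k$-regular graphs $G$.
Theorem~\ref{thm:ccp} is a bound on $c_k(K_{k,k})$, while Theorem~\ref{thm:hhv} concerns graphs that are both triangle-free and $K_{2,2}$-free.
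This leaves a wide range in between.

\begin{question}\label{question}
Which complete bipartite subgraphs must a regular graph with large independent domination number contain?
In particular, when does $c_k(K_{s,t})$ tend to zero?
\end{question}

We are not aware of an earlier bound that tends to zero even for $c_k(K_{3,3})$.
Our main result applies to forbidden subgraphs whose size is a power of $k$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a constant $C$ with the following property.
If $s\ge2$ and $1\le t\le k/s^{C}$, then every $K_{s,t}$-free $k$-regular graph $G$ satisfies $i(G)\le\varepsilon|V(G)|$.
\end{theorem}

In particular, a $k$-regular graph $G$ with $i(G)>\varepsilon|V(G)|$ contains $K_{s,s}$ for $s=\lfloor k^{1/(C+1)}\rfloor$, however large $|V(G)|$ is compared with $k$.
A small power of $k$ is all that can be guaranteed.

\begin{theorem}\label{thm:poly}
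If $0<\delta\le1$, $k$ is sufficiently large in terms of $\delta$, and $s\ge k^{\delta}$, then $c_k(K_{s,s})\ge e^{-48/\delta}$.
\end{theorem}

Together, these theorems locate the threshold in Question~\ref{question}.

\begin{corollary}\label{cor:threshold}
Fix $\eta>0$, and let $s$ and $t$ be functions of $k$ with $2\le s\le t\le k^{1-\eta}$.
Then $c_k(K_{s,t})\to0$ as $k\to\infty$ if and only if $s=k^{o(1)}$.
\end{corollary}

When $s$ is fixed, we find $c_k(K_{s,t})$ asymptotically. The answer does not depend on $t$.

\begin{theorem}\label{thm:sharp}
Fix $s\ge2$ and $\eta>0$. If $s\le t\le k^{1-\eta}$, then
\[c_k(K_{s,t})=(s-1+o(1))\frac{\ln k}{k}\quad\text{as }k\to\infty.\]
\end{theorem}

The factor $s-1$ comes from vertices with equal neighborhoods.
A $K_{s,t}$-free graph may have $s-1$ such vertices, and an independent dominating set contains all of them or none.
The case $s=2$ shows that the leading term in Theorem~\ref{thm:hhv} needs no condition on the girth: it suffices that any two vertices have fewer than $k^{1-\eta}$ common neighbors.

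We also obtain the order of $c_k(H)$ for every fixed $H$.
We may ignore forests, as a fixed forest is contained in every regular graph of large degree.

\begin{corollary}\label{cor:H}
Let $H$ be a graph with a cycle.
If $H$ is bipartite, then $c_k(H)=\Theta\left(\frac{\ln k}{k}\right)$. Otherwise, $c_k(H)=\frac12$.
\end{corollary}

\medskip

Next we compare $i(G)$ with $\gamma(G)$.
Knor, \v Skrekovski, and Tepeh~\cite{KST} showed that $\frac{i(G)}{\gamma(G)}\le\frac k2$ for $k$-regular graphs with $k\ge3$, and again $K_{k,k}$ is extremal.
For the other connected graphs, the bound was improved in~\cite{CCP} and recently by Brinkmann and Van Overberghe~\cite{BV}.
All of these bounds are linear in $k$.
Let $r_k(H)$ be the supremum of $\frac{i(G)}{\gamma(G)}$ over all $H$-free $k$-regular graphs $G$.

\begin{theorem}\label{thm:ratio}
Fix $\eta>0$, and let $2\le s\le t\le k^{1-\eta}$.
Then $r_k(K_{s,t})=o(k)$ if and only if $s=k^{o(1)}$.
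If $s$ is fixed, then $r_k(K_{s,t})=(s-1+o(1))\ln k$.
Moreover, $r_k(H)=\Theta(\ln k)$ for every fixed bipartite graph $H$ with a cycle.
\end{theorem}

All of our results concern large $k$, and they give nothing new for cubic graphs.
We also leave open the best exponent in Theorem~\ref{thm:main}.
Our proof gives $C=2^{O(\varepsilon^{-6})}$, while Theorem~\ref{thm:poly} forces $C=\Omega(\ln\frac1\varepsilon)$.
We expect the lower bound to be the truth.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $C=O(\ln\frac1\varepsilon)$ as $\varepsilon\to0$.
\end{conjecture}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.
The local analysis of a random independent set goes back to Shearer~\cite{She} and Alon~\cite{Alon}; see also~\cite{BGG,DJPR}.
That method produces large independent sets, but such a set may lie in one side of a bipartite graph and leave most of that side undominated.
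We therefore add a penalty for common neighbors, and we use the absence of $K_{s,t}$ to move vertices of the set while hardly raising the penalty for inserting a new one.
Section~\ref{sec:sharp} establishes a weighted form of the upper bound in Theorem~\ref{thm:sharp}.
It uses the semi-random method with equalizing coin flips, as in~\cite{HHV,Kim}.
Vertices with many common neighbors are treated separately, as Anderson, Bernshteyn, and Dhawan~\cite{ABD} did for coloring.
Section~\ref{sec:ratio} gives the constructions for the lower bounds and completes the remaining proofs.

We use the following notation.
We write $N(v)$ for the set of neighbors of a vertex $v$.
For a set $S$ of vertices, $N(S)$ is the set of vertices with a neighbor in $S$, and $N[S]=N(S)\cup S$.
We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$.
The subgraph induced by $S$ is $G[S]$.
If $a$ is a function on the vertices, then $a(S)=\sum_{v\in S}a(v)$.
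The indicator of a statement is written $\one[\,\cdot\,]$.

\section{Regular graphs with linear independent domination number}\label{sec:main}

This section is devoted to Theorem~\ref{thm:main}.
Fix an integer $M\ge\max\{10,5/\varepsilon\}$, and let
\[\Gamma=5(M+1)2^{M^2}\qquad\text{and}\qquad C=10M(8M^2+2)\,\Gamma^{64M^4}.\]
Let $s\ge2$ and $1\le t\le k/s^C$, and let $G$ be a $K_{s,t}$-free $k$-regular graph on $n$ vertices.
We will find an independent set $I$ such that at most $5n/M$ vertices have no neighbor in $I$.
This suffices, since a maximal independent set containing $I$ consists of such vertices.

For vertices $u$ and $w$, not necessarily distinct, define
\[\kappa(u,w)=\frac{|N(u)\cap N(w)|}{k}\qquad\text{and}\qquad\tau(u,w)=\frac1k\sum_{y\in N(w)}\kappa(u,y).\]
Both functions are symmetric, as $k^2\tau(u,w)$ counts the walks of length $3$ from $u$ to $w$.
By regularity, $\sum_u\kappa(u,w)=k$ for every $w$.

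We begin by finding a gap in the values of $\tau$ on the edges.
Let $\theta_j=(10sM)^{\Gamma^j}$.
The intervals $(1/\theta_{j+1},1/\theta_j)$ with $0\le j<64M^4$ are disjoint, so one of them contains $\tau(u,w)$ for at most $|E(G)|/(64M^4)$ edges $uw$.
For this $j$, let
\[\theta=\theta_j,\qquad b=\theta^{5\cdot2^{M^2}},\qquad\rho=b^{-M-1}=1/\theta_{j+1}.\]
Since $10sM\le s^{10M}$, the choice of $C$ gives
\begin{equation}\label{eq:size}
1\le t\le\rho^{8M^2+2}k,\qquad\text{and hence}\qquad s\le b\le1/\rho\le\rho k.
\end{equation}
An edge $uw$ is {\it light} if $\tau(u,w)\le\rho$, {\it heavy} if $\tau(u,w)\ge1/\theta$, and {\it medium} otherwise.
Let $U$ be the set of vertices incident with at most $k/(8M^2)$ medium edges.
At most $n/(8M^2)$ vertices lie outside $U$.

Choose a random independent set $I\subseteq U$ with probability proportional to
\[k^{-|I|}\;b^{\,M|I|-\sum\kappa(w,z)},\]
where the sum is over the unordered pairs of distinct vertices $w,z\in I$.
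For a vertex $w$, let
\[d_I(w)=|N(w)\cap I|,\qquad h_I(w)=\sum_{z\in I}\kappa(w,z),\qquad
a_I(w)=\frac{b^{M-h_I(w)}}{k}\,\one[w\in U\setminus N[I]].\]
Note that $a_I(w)\le\beta$, where $\beta=b^M/k$, and that $\rho k\beta=1/b$.
Adding a vertex $w\in U\setminus N[I]$ to $I$ multiplies its probability by $a_I(w)$.
Therefore, for every function $F$,
\begin{equation}\label{eq:insert}
\E\sum_{w\in I}F(I-w,w)=\E\sum_{w\in V(G)}a_I(w)F(I,w).
\end{equation}
Here and below, a term with the factor $a_I(w)=0$ is omitted.

Let $u$ be a uniformly random vertex, independent of $I$, and let $m=\frac kn\E|I|$. Then
\begin{equation}\label{eq:mean}
\E\,d_I(u)=\E\,h_I(u)=k\,\E\,a_I(u)=m.
\end{equation}

\begin{claim}\label{clm:second}
$\E\,d_I(u)^2\le(M+1)m+1\le4M^2$.
\end{claim}
\begin{proof}
We have $\sum_vd_I(v)^2=k|I|+k\sum_{w\in I}h_{I-w}(w)$.
By \eqref{eq:insert} and \eqref{eq:mean},
\[\E\,d_I(u)^2=m+\E[ka_I(u)h_I(u)]=m+Mm+\E[ka_I(u)(h_I(u)-M)].\]
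The last term is at most $1$, since $xb^{-x}\le1$ for every real $x$.
This proves the first inequality.
It follows that $m^2\le(M+1)m+1$, so $m\le M+2$, which gives the second.
\end{proof}

Suppose first that $m\ge M-3$. By the Cauchy--Schwarz inequality and Claim~\ref{clm:second},
\[\Prob(d_I(u)\ge1)\ge\frac{m^2}{(M+1)m+1}\ge\frac{m}{M+2}\ge1-\frac5M,\]
so some outcome of $I$ is as required.
For the rest of the section we assume that $m<M-3$, and we derive a contradiction.

For $j\ge0$, let $\cF_j$ be the set of pairs $(J,v)$, where $J\subseteq U$ is independent and $v\in U$, such that no medium edge joins $v$ to $J$,
\[d_J(v)\le j,\qquad\text{and}\qquad h_J(v)+\frac{d_J(v)}{M}\le M-1.\]
Let $\pi_j=\Prob((I,u)\in\cF_j)$.

\begin{claim}\label{clm:ends}
$\pi_0\le\frac{2M}b$ and $\pi_{M^2}\ge\frac1{2M}$.
\end{claim}
\begin{proof}
If $(I,u)\in\cF_0$, then $u\in I$ or $a_I(u)\ge b/k$.
By \eqref{eq:mean} and \eqref{eq:size}, $\pi_0\le\frac mk+\frac mb\le\frac{2M}b$.

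The mean of $h_I(u)+d_I(u)/M$ is $m+m/M<M-2$.
By Markov's inequality, this variable is at most $M-1$ with probability at least $1/M$, and in that case $d_I(u)\le M^2$.
A medium edge joins $u$ to $I$ with probability at most $\frac{\E|I|}{n}\cdot\frac{k}{8M^2}\le\frac1{8M}$, and $u\notin U$ with probability at most $\frac1{8M^2}$.
The second bound follows.
\end{proof}

We will show that $\pi_j$ cannot grow this much, by clearing the neighbors of $u$ out of $I$ one at a time.
A neighbor along a light edge is deleted, and a neighbor along a heavy edge is moved.
The next claim is the only place where we use that $G$ is $K_{s,t}$-free.

\begin{claim}\label{clm:free}
For every outcome of $I$ and every $Z\subseteq V(G)$, all but at most $s-1$ vertices $v$ satisfy
$a_I(Z)\le2s\,a_I(Z\setminus N(v))+2t\beta$.
\end{claim}
\begin{proof}
Suppose that the inequality fails for $s$ vertices.
Then $a_I(Z)>2t\beta$, and $a_I(Z\setminus N(v))<a_I(Z)/(2s)$ for each of these vertices $v$.
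The set $Z'$ of their common neighbors in $Z$ thus satisfies $a_I(Z')>a_I(Z)/2>t\beta$.
Hence $|Z'|>t$, and $G$ contains $K_{s,t}$.
\end{proof}

\begin{claim}\label{clm:light}
For $j\ge1$, the probability that $(I,u)\in\cF_j$ and a light edge joins $u$ to $I$ is at most $3sM\sqrt{\pi_{j-1}}$.
\end{claim}
\begin{proof}
Let $Z$ be the set of vertices joined to $u$ by a light edge, and let $A=a_I(Z)$.
If $(I,u)\in\cF_j$ and $w\in I\cap Z$, then $(I-w,u)\in\cF_{j-1}$.
By \eqref{eq:insert} and the Cauchy--Schwarz inequality, the probability in question is at most
\[\E\big[A\cdot\one[(I,u)\in\cF_{j-1}]\big]\le\sqrt{\E A^2}\,\sqrt{\pi_{j-1}}.\]
It remains to bound $\E A^2$. Two applications of \eqref{eq:insert} give
\begin{equation}\label{eq:pairs}
\E[d_I(u)(d_I(u)-1)]\ge\E\sum_{w\in Z}\ \sum_{z\in Z\setminus N(w)}a_I(w)\,a_{I+w}(z).
\end{equation}
For $z\notin N(w)$ we have $a_{I+w}(z)\ge a_I(z)(1-\kappa(w,z)\ln b)$.
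Indeed, if $z\ne w$, then $a_{I+w}(z)=a_I(z)b^{-\kappa(w,z)}$, and if $z=w$, then the right side is not positive.
For $w\in Z$, since $uw$ is light,
\[\sum_{z\in Z}a_I(z)\kappa(w,z)\ln b\le\beta k\,\tau(w,u)\ln b\le\frac{\ln b}{b}\le1.\]
By \eqref{eq:size}, both $s\beta$ and $2t\beta$ are at most $1$.
Writing $A'=\max\{A-1,0\}$, we obtain from Claim~\ref{clm:free} that
$\sum_{w\in Z}a_I(w)\,a_I(Z\setminus N(w))\ge A'^2/(2s)$.
Thus the double sum in \eqref{eq:pairs} is at least $A'^2/(2s)-A$.
Since $\E A\le\E\,d_I(u)$ by \eqref{eq:insert}, we conclude that $\E A'^2\le2s\,\E\,d_I(u)^2\le8sM^2$.
Hence $\sqrt{\E A^2}\le1+\sqrt{8s}\,M\le3sM$.
\end{proof}

In order to move a vertex of $I$ without raising $h_I(u)$ by much, we split each neighborhood into classes on which every function $\kappa(v,\cdot)$ is nearly constant.
The proof is the convergence argument for the perceptron~\cite{Nov}, and the statement is in the spirit of the stable regularity lemma~\cite{MS}.

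\begin{claim}\label{clm:classes}
For every vertex $y$, the set $N(y)$ can be partitioned into a remainder of size at most $\rho k$ and classes of size at least $t/\rho$ with the following property.
For every class $W$ and every vertex $v$, there is a set $W_v\subseteq W$ such that $|W\setminus W_v|\le\rho|W|$ and $|\kappa(v,w)-\kappa(v,w')|\le1/M$ for all $w,w'\in W_v$.
\end{claim}
\begin{proof}
Let $x_w$ be the characteristic vector of $N(w)$ divided by $\sqrt k$.
Then $\|x_w\|=1$ and $\langle x_w,x_v\rangle=\kappa(v,w)$. Let $\alpha=\frac1{2M}$.
As long as more than $\rho k$ vertices of $N(y)$ are unused, we extract a class as follows.

Start with the set $W$ of unused vertices and the vector $c=0$.
Suppose that for some vertex $v$ and some $\sigma\in\{1,-1\}$, at least $\frac\rho2|W|$ vertices $w\in W$ satisfy $\sigma\langle x_w-c,x_v\rangle>\alpha$.
Replace $W$ by the set of these vertices, replace $c$ by $c+\sigma\alpha x_v$, and repeat.
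Every vertex $w$ that is kept satisfies
\[\|x_w-c-\sigma\alpha x_v\|^2\le\|x_w-c\|^2-\alpha^2,\]
so the process stops after at most $4M^2$ steps.
At that point $|W|\ge(\rho/2)^{4M^2}\rho k\ge t/\rho$ by \eqref{eq:size}, and the sets $W_v=\{w\in W:|\langle x_w-c,x_v\rangle|\le\alpha\}$ are as required.
\end{proof}

Fix such a partition for every vertex $y$.

\begin{claim}\label{clm:heavy}
For $j\ge1$, the probability that $(I,u)\in\cF_j$ and a heavy edge joins $u$ to $I$ is at most $4sM\theta\sqrt{\pi_{j-1}}+5s\theta/b$.
\end{claim}
\begin{proof}
For a vertex $v$ and a set $Z$, let
\begin{align*}
S_v(Z)&=\sum_{w\in Z\cap N(v)}a_I(w)\,\one[(I+w,v)\in\cF_j],\\
T_v(Z)&=\sum_{w\in Z}a_I(w)\,\one[(I+w,v)\in\cF_{j-1}].
\end{align*}
A heavy edge $vw$ satisfies $1\le\frac\theta k\sum_{y\in N(w)}\kappa(v,y)$.
By \eqref{eq:insert}, the probability in question is therefore at most
\begin{equation}\label{eq:heavy}
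\frac{\theta}{kn}\,\E\sum_y\sum_v\kappa(v,y)\,S_v(N(y)).
\end{equation}

Fix $I$ and $y$, and let $W$ be a class of $N(y)$.
Suppose that $S_v(W_v)>0$, so that $(I+w,v)\in\cF_j$ for some $w\in W_v\cap N(v)$ with $a_I(w)>0$.
Let $w'\in W_v\setminus N(v)$ with $a_I(w')>0$.
Passing from $I+w$ to $I+w'$ lowers $d(v)$ by $1$, raises $h(v)$ by at most $1/M$, and adds no neighbor of $v$.
Thus $(I+w',v)\in\cF_{j-1}$, and so
\[T_v(W)\ge a_I(W_v\setminus N(v))\ge a_I(W\setminus N(v))-\rho|W|\beta.\]
Since $S_v(W_v)\le a_I(W)$ and $t\le\rho|W|$, Claim~\ref{clm:free} shows that all but at most $s-1$ vertices $v$ satisfy
\[S_v(W)\le S_v(W_v)+\rho|W|\beta\le2s\,T_v(W)+(2s+3)\rho|W|\beta.\]
Note that this also holds when $S_v(W_v)=0$.
For the exceptional vertices we use $S_v(W)\le|W|\beta$.
The remainder of $N(y)$ contributes at most $\rho k\beta$ to $S_v(N(y))$.
We now sum over the classes and over $v$, using $\sum_v\kappa(v,y)=k$ and $\kappa\le1$:
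\[\sum_v\kappa(v,y)S_v(N(y))\le2s\sum_v\kappa(v,y)T_v(N(y))+(2s+4)\rho k^2\beta+sk\beta.\]
The last two terms add up to at most $5s\rho k^2\beta=5sk/b$.
By the definition of $\tau$ and \eqref{eq:insert}, it follows that \eqref{eq:heavy} is at most
\[2s\theta\,\E\big[g_I(u)\,\one[(I,u)\in\cF_{j-1}]\big]+\frac{5s\theta}b,\qquad\text{where }g_I(v)=\sum_{w\in I}\tau(v,w).\]
Finally, $g_I(v)=\sum_y\frac{\kappa(v,y)}{k}d_I(y)$, and the matrix $\kappa/k$ is doubly stochastic.
By convexity, $\E\,g_I(u)^2\le\E\,d_I(u)^2\le4M^2$.
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

If $(I,u)\in\cF_j\setminus\cF_{j-1}$, then a light edge or a heavy edge joins $u$ to $I$.
Since $\theta\ge10sM$, Claims~\ref{clm:light} and~\ref{clm:heavy} yield
\[\pi_j\le(1+3sM+4sM\theta)\sqrt{\pi_{j-1}}+\frac{5s\theta}{b}\le\frac{\theta^2}2\left(\sqrt{\pi_{j-1}}+\frac1b\right).\]
As $\pi_0\le\theta^4/b$ by Claim~\ref{clm:ends}, induction gives $\pi_j\le\theta^4b^{-2^{-j}}$ for all $j$.
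In particular, $\pi_{M^2}\le1/\theta<\frac1{2M}$, which contradicts Claim~\ref{clm:ends}.
This proves Theorem~\ref{thm:main}.

\section{Independent domination of $K_{s,t}$-free graphs for fixed $s$}\label{sec:sharp}

Here we establish the upper bound in Theorem~\ref{thm:sharp}.
To allow induction, we work with a weighted statement for graphs that need not be regular.

\begin{theorem}\label{thm:weight}
For every integer $s\ge2$ and all $\lambda>s-1$ and $\eta>0$, there is a constant $K$ such that the following holds for every real $D\ge3$.
Let $G$ be a graph and let $X\subseteq V(G)$.
Suppose that $G[X]$ has maximum degree at most $D$, and that any $s$ vertices of $X$ have at most $D^{1-\eta}$ common neighbors in $X$.
Then $i(G)\le\sum_{v\in V(G)}f_D(x_v)$, where
\[x_v=\min\left\{1,\frac{|N(v)\cap X|}{D}\right\}\quad\text{and}\quad f_D(x)=\min\left\{1,\frac{K\sqrt{\ln D}+\lambda x\ln D}{D^{x}}\right\}.\]
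\end{theorem}

For a $K_{s,t}$-free $k$-regular graph with $t\le k^{1-\eta}$, take $X=V(G)$ and $D=k$.
This gives $i(G)\le\frac{\lambda\ln k+K\sqrt{\ln k}}{k}|V(G)|$ for every $\lambda>s-1$, as required.

We use the following form of the bounded differences inequality; see~\cite{McD,War}.
Let $Y$ be a function of independent $\{0,1\}$-valued variables.
Suppose that the $j$th variable equals $1$ with probability $p_j$, and that changing it alone changes $Y$ by at most $e_j$.
Then for $z>0$,
\begin{equation}\label{eq:conc}
\Prob(|Y-\E Y|\ge z)\le2\exp\left(-\frac{z^2}{2\sum_jp_je_j^2+\frac23z\max_je_j}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Decreasing $\eta$ weakens the hypothesis, so we may assume that $s\eta<1$ and that $\lambda'=\frac{s-1}{1-\eta}$ is less than $\lambda$.
Let $D_0\ge\max\{3,\lambda\}$ be sufficiently large in terms of $s,\lambda,\eta$, and let $K=D_0$.
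Since $K\ge\lambda$, each $f_D$ is non-increasing on $[0,1]$.

We use induction on $\lceil D\rceil$.
If $D\le D_0$, then $f_D$ is identically $1$, so assume that $D>D_0$.
Asymptotic notation refers to $D\to\infty$, and the estimates do not depend on $K$, $G$, or $X$. Let
\[L=\ln D,\qquad q=D^{-\eta/(20s)},\qquad p=q/D,\qquad D'=De^{-q+q^2}.\]
Note that $3\le D'\le D-1$.

Form a random set $S$ by including each vertex of $X$ independently with probability $p$, and let $I$ be the set of isolated vertices of $G[S]$.
For each $u\in X$, flip an independent coin that shows heads with probability $(1-p)^{D-|N(u)\cap X|}$.
We say that $u$ {\it survives} if its coin shows heads and $u\notin N[S]$.
Every vertex of $X$ survives with probability $(1-p)^{D+1}=e^{-q}+O(1/D)$.

A set $B\subseteq X$ is {\it large} if $\frac12D^{1-\eta}\le|B|\le D$.
A vertex $w\in X$ is {\it close} to $B$ if $|N(w)\cap B|>q^4|B|$.

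\begin{claim}\label{clm:close}
The following holds for every large set $B$:
\begin{enumerate}[\rm(i)]
\item At most $D^{1-\eta/2}$ vertices are close to $B$.
\item If $|B|\ge\frac{D}{2L}$, then at most $2sq^{-4}$ vertices are close to $B$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $j$ vertices are close to $B$.
Counting the $s$-subsets of $B$ in their neighborhoods gives $j(q^4|B|-s)^s\le D^{1-\eta}|B|^s$.
Hence $j\le2q^{-4s}D^{1-\eta}=2D^{1-4\eta/5}$, which proves (i).

If (ii) fails, take $j=\lceil2sq^{-4}\rceil$ close vertices.
They are adjacent to vertices of $B$ more than $jq^4|B|$ times in total.
The vertices of $B$ with fewer than $s$ neighbors among them account for at most $s|B|\le jq^4|B|/2$ of these adjacencies.
So at least $q^4|B|/2$ vertices of $B$ have at least $s$ neighbors among them.
Thus some $s$ of the close vertices have at least $q^4|B|/(2j^s)=\Omega(q^{4s+4}D/L)$ common neighbors in $B$.
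This exceeds $D^{1-\eta}$, a contradiction.
\end{proof}

For a large set $B$, let $Y_B$ be the number of vertices of $B$ that would survive if the vertices close to $B$ were removed from $S$.
At most $Y_B$ vertices of $B$ survive.
Call $B$ {\it bad} if it is large and $\big|Y_B-e^{-q}|B|\big|>q^2|B|/5$.

\begin{claim}\label{clm:bad}
A large set $B$ is bad with probability at most $\exp(-\Omega(1/q))$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:close}(i), $S$ contains a close vertex with probability at most $qD^{-\eta/2}=o(q^2)$.
Hence $\E Y_B=(e^{-q}+o(q^2))|B|$.
Only the coins of vertices in $B$ affect $Y_B$, each by at most $1$.
Whether $w\in S$ has no effect if $w$ is close, and otherwise it has an effect of at most $|N(w)\cap B|+\one[w\in B]\le q^4|B|+1$.
These latter effects add up to at most $(D+1)|B|$. Therefore
\[\sum_jp_je_j^2\le|B|+p(q^4|B|+1)(D+1)|B|=O(q^5|B|^2).\]
Now apply \eqref{eq:conc} with $z=q^2|B|/10$.
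\end{proof}

A vertex $u\in X$ is {\it spoiled} if $N(u)\cap X$ is bad, or if the set of common neighbors in $X$ of some $s$ vertices of $N(u)\cap X$ is bad.
This involves at most $1+D^s$ sets, so $u$ is spoiled with probability at most $D^{-4}$.
Let $X'$ be the set of surviving vertices that are not spoiled, and let $G'=G-N[I]$.
Note that $X'\subseteq V(G')$.

If $B\subseteq X$ has size at most $D$ and is not bad, then at most $\max\{\frac{D'}{D}|B|,\frac12D^{1-\eta}\}$ of its vertices survive.
It follows that $G'[X']$ has maximum degree at most $D'$, and that any $s$ vertices of $X'$ have at most $D'^{\,1-\eta}$ common neighbors in $X'$.
Let $x'_v=\min\{1,|N(v)\cap X'|/D'\}$. The induction hypothesis gives
\[i(G)\le|I|+i(G')\le\sum_{v\in V(G)}\xi_v,\qquad\text{where}\quad
\xi_v=\begin{cases}1&\text{if }v\in I,\\0&\text{if }v\in N(I),\\f_{D'}(x'_v)&\text{otherwise.}\end{cases}\]
The next claim therefore completes the proof.

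\begin{claim}\label{clm:weight}
$\E\,\xi_v\le f_D(x_v)$ for every vertex $v$.
\end{claim}
\begin{proof}
Let $x=x_v$, $f=f_D(x)$, and $P=K\sqrt L+\lambda xL$.
Since $\xi_v\le1$, we may assume that $f<1$.
Then $f=D^{-x}P\ge1/D$, and $x\ge1/L$ because $D^x>K\ge3$.
Fix $B\subseteq N(v)\cap X$ with $|B|=\lfloor xD\rfloor$.
This set is large, and $|B|\ge\frac D{2L}$.
Let $T$ consist of the vertices $w\in X$ such that $w=v$ or $|N(w)\cap B|>(1-\eta)D$.
We bound the contribution to $\E\,\xi_v$ of four events, each of which is understood to exclude the earlier ones.

\begin{enumerate}[(1)]
\item The set $B$ is bad, or $B$ has a spoiled vertex, or $S$ has two vertices close to $B$.

By Claims~\ref{clm:close}(ii) and~\ref{clm:bad}, this has probability $O(D^{-3/2})=o(qf/L)$.

\item The set $S$ meets $T$.

If $T\subseteq\{v\}$, then $|T|/D\le xD^{-x}$, since $xD^{-x}$ is decreasing on $[1/L,1]$.
Otherwise $x>1-\eta$, and every vertex of $T$ has more than $(1-\eta)D$ neighbors in $B$.
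Any $s$ of them would have more than $(1-s\eta)D>D^{1-\eta}$ common neighbors in $B$, so $|T|\le s-1\le\lambda'x$.
In both cases, the contribution is at most $p|T|\le q\lambda'xD^{-x}$.
\end{enumerate}

In the remaining two events we have $v\notin S$, every surviving vertex of $B$ is in $X'$, and
\[\frac{Y_B}{D'}\ge\frac{(e^{-q}-q^2/5)(xD-1)}{D'}\ge x-2q^2.\]

\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item The set $S$ has exactly one vertex $w$ close to $B$.

Since $w\notin T$, at least $Y_B-(1-\eta)D-1$ vertices of $B$ survive, so $x'_v\ge x-1+\eta/2$.
As $K\sqrt L+\lambda L\le LP$, we obtain
$\xi_v\le e^qD^{-x'_v}LP\le2LD^{1-\eta/2}f$.
The event has probability at most $2sq^{-4}p\le2sqD^{\eta/10-1}$, so its contribution is $o(qf/L)$.

\item The set $S$ has no vertex close to $B$.

Now $x'_v\ge x-2q^2\ge0$. Let $L'=\ln D'=L-q+q^2$. If $v\notin N(I)$, then
\[\xi_v\le f_{D'}(x-2q^2)\le D^{-x}e^{xq+2q^2L}\big(K\sqrt{L'}+\lambda xL'\big).\]
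By inclusion--exclusion,
\[\Prob(v\in N(I))\ge|B|p(1-p)^D-\tfrac12|B|^2p^2\ge xq-2q^2,\]
so $\Prob(v\notin N(I))\le e^{-xq+2q^2}$.
Since $\sqrt{L'}\le\sqrt L-\frac{q-q^2}{2\sqrt L}$, the contribution is at most
\[f-qD^{-x}\left(\frac{K}{2\sqrt L}+\lambda x\right)+O(q^2Lf).\]
\end{enumerate}

Adding the four contributions gives
\[\E\,\xi_v\le f-qD^{-x}\left(\frac K{2\sqrt L}+(\lambda-\lambda')x\right)+o\left(\frac{qf}L\right).\]
The subtracted term is at least $\min\{\frac12,1-\frac{\lambda'}\lambda\}\cdot\frac{qf}L$.
Hence $\E\,\xi_v\le f$ when $D_0$ is large.
\end{proof}

This finishes the induction.
\end{proof}

\section{Lower bounds and the ratio of independent domination and domination}\label{sec:ratio}

We now construct regular graphs with large independent domination number and small domination number.
Both constructions join many copies of small graphs at random, using standard facts about random pairings.

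Let $F_1$ and $F_2$ be fixed graphs, in each of which some vertices carry {\it half-edges}.
For $j\in\{1,2\}$, let {\it side $j$} be a disjoint union of copies of $F_j$ with $m$ half-edges in total.
We only consider values of $m$ for which both sides exist.
A {\it joining} is obtained by pairing the half-edges of side $1$ with those of side $2$, which creates $m$ {\it new} edges.

\begin{claim}\label{clm:join}
Fix integers $d\ge1$ and $g\ge4$ and reals $0<p<1$ and $y>0$, and let $\mu=y(1-p)^d$.
Let $m$ be sufficiently large.
Let $\cP$ be a family of at most $e^{\mu m/10}$ pairs $(S,Y)$ of vertex sets on opposite sides, where $S$ carries at most $pm$ half-edges, $|Y|\ge ym$, and each vertex of $Y$ carries $d$ half-edges.
Then there is a joining that is a simple graph and satisfies the following:
\begin{enumerate}[\rm(i)]
\item No new edge lies on a cycle of length at most $g$.
\item For each $(S,Y)\in\cP$, at least $\mu m/3$ vertices of $Y$ have no neighbor in $S$.
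\end{enumerate}
\end{claim}
\begin{proof}
Take a uniformly random pairing. Let $(S,Y)\in\cP$, where $S$ carries $p'm$ half-edges.
Their partners are distributed as a binomial random set of density $p'$ conditioned on having size $p'm$, and the conditioning event has probability at least $\frac1{m+1}$.
In the binomial model, the vertices of $Y$ are missed independently, each with probability at least $(1-p)^d$.
By the Chernoff bound, the probability that fewer than $\mu m/2$ vertices of $Y$ have no neighbor in $S$ is at most $(m+1)e^{-\mu m/8}$.
So with probability tending to $1$, this happens for no pair in $\cP$.

Call a cycle {\it short} if it has a new edge and length at most $g$, where two parallel edges count as a cycle.
There are $O(m^j)$ potential short cycles with $j$ new edges, and each appears with probability $O(m^{-j})$.
By Markov's inequality, we may fix a pairing that has the property above and only $O(1)$ short cycles.

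Let $uv$ be a new edge on a short cycle, with $u$ on side $1$.
As the degrees are bounded, there is a new edge $u'v'$, with $u'$ on side $1$, that lies on no short cycle and is at distance more than $g$ from $uv$.
Replace $uv$ and $u'v'$ by $uv'$ and $u'v$.
A cycle through one of the added edges contains either an old path from $\{u,v\}$ to $\{u',v'\}$, or an old path from $u'$ to $v'$ other than the edge $u'v'$.
In both cases it is longer than $g$.
Thus $O(1)$ such replacements remove all short cycles, and (ii) holds afterwards.
\end{proof}

\begin{claim}\label{clm:poly}
Let $0<\delta\le1$, let $k$ be sufficiently large, and let $s=\lceil k^\delta\rceil$.
There is a $K_{s,s}$-free $k$-regular graph $G$ with $i(G)\ge e^{-48/\delta}|V(G)|$ and $i(G)\ge e^{-48/\delta}k\,\gamma(G)$.
\end{claim}
\begin{proof}
Let $a=\lceil5/\delta\rceil$.
Consider a random graph on $\lfloor k/2\rfloor$ vertices in which each pair is a non-edge independently with probability $k^{-\delta/2}$.
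The expected number of copies of $K_{s,s}$ is at most $k^{2s}\exp(-k^{-\delta/2}s^2)$, and the expected number of independent sets of size $a+1$ is at most $k^{(a+1)(1-\delta a/4)}$.
Both tend to zero, so there is a $K_{s,s}$-free graph $F_1$ on $\lfloor k/2\rfloor$ vertices with independence number at most $a$.
Let $F_2$ be the tree with two adjacent {\it centers}, each of which is also adjacent to $k-1$ leaves.
In both graphs, attach half-edges so that every vertex has degree $k$.

Side $1$ has at most $5m/k^2$ copies of $F_1$ and at most $2m/k$ vertices.
Side $2$ has $m/(k-1)$ leaves and $m/(k-1)^2$ centers.
Let $\cP$ consist of the pairs $(S,Y)$, where $S$ is an independent set of side $1$, and $Y$ is the set of leaves with no neighbor in some independent set of centers.
Then $\ln|\cP|=O(m\ln k/k^2)$, where the implied constant depends only on $a$.
We may take $d=k-1$, $p=5a/k$, and $y=\frac1{2k}$, so that $\mu\ge e^{-6a}/(2k)$.
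Thus Claim~\ref{clm:join} applies with $g=4$, and it yields a $k$-regular graph $G$.
Every edge of $K_{s,s}$ lies on a $4$-cycle, so $G$ is $K_{s,s}$-free.

An independent dominating set $I$ of $G$ determines a pair $(S,Y)\in\cP$ through its vertices on side $1$ and its centers.
Every vertex of $Y$ with no neighbor in $S$ belongs to $I$.
Hence $i(G)\ge e^{-6a}m/(6k)$.
On the other hand, $|V(G)|\le4m/k$.
The centers, together with a maximal independent set of each copy of $F_1$, dominate $G$, so $\gamma(G)\le6am/k^2$.
The claim follows, since $24\le36a\le e^{2a}$ and $8a\le48/\delta$.
\end{proof}

\begin{claim}\label{clm:sharp}
Let $s\ge2$ and $0<\varepsilon<1$, and let $k$ be sufficiently large.
There is a $K_{s,s}$-free $k$-regular graph $G$ with
\[i(G)\ge(1-\varepsilon)(s-1)\frac{\ln k}{k}|V(G)|\qquad\text{and}\qquad\gamma(G)\le\frac{|V(G)|}{k}.\]
If $s=2$, then $G$ can be chosen with arbitrarily large girth.
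\end{claim}
\begin{proof}
Write $k=(s-1)d+\ell$ with $1\le\ell\le s-1$.
Consider the incidence graph of the {\it points} and the axis-parallel {\it lines} of the grid $\{1,\ldots,d\}^\ell$.
Form $F_1=F_2$ from $\ell+1$ copies of this graph by making the $\ell+1$ copies of each line into a clique, and give each point $d$ half-edges.
No point lies on a $4$-cycle of $F_1$.
Each side has $n'=m/d$ points and $\ell n'/d$ lines.

Let $p=(1-\frac\varepsilon2)\frac{\ln d}{d}$.
Let $\cP$ consist of the pairs $(S,Y)$, where $S$ is a set of at most $pn'$ points on one side, and $Y$ is the set of points on the other side with no neighbor in some independent set of lines.
Such a set of lines has at most one line in each clique, so it covers at most $\frac{\ell}{\ell+1}n'$ points of a side.
Thus $|Y|\ge n'/s$. With $y=\frac1{sd}$, we have
\[\mu m\ge\frac{n'}{2s}\,d^{\,\varepsilon/2-1},\qquad\text{while}\qquad\ln|\cP|=O\left(\frac{n'\ln^2d}{d}\right).\]
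So for large $k$ we have $\mu m/3\ge2pn'$, and Claim~\ref{clm:join} applies with any $g\ge4$.
In the resulting joining, replace each point by $s-1$ pairwise non-adjacent {\it twins}, where vertices are adjacent whenever the vertices they come from are adjacent.
The graph $G$ obtained in this way is $k$-regular and has $2kn'/d$ vertices.

Each part of a copy of $K_{s,s}$ in $G$ comes from at least two vertices of the joining.
Hence every edge of the copy comes from an edge on a $4$-cycle.
The copy therefore consists of lines and lies in one clique, which is impossible as $\ell+1\le s$.
If $s=2$, then $F_1$ is a tree, so $G$ has girth greater than $g$.

Let $I$ be an independent dominating set of $G$.
It contains all twins of a point or none of them, and in the first case we say that it uses the point.
If $I$ uses at most $pn'$ points on some side, then by Claim~\ref{clm:join}(ii) it uses at least $\mu m/3\ge2pn'$ points on the other side.
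So $I$ always uses at least $2pn'$ points, and
\[i(G)\ge2(s-1)pn'=\left(1-\frac\varepsilon2\right)(s-1)\frac{\ln d}{k}|V(G)|.\]
This gives the first bound, as $\ln d=\ln k-O(1)$.

For the second bound, consider a copy of $F_1$.
Take all lines of direction $j$ in its $j$th grid for $1\le j\le\ell$, and all lines of direction $1$ in its last grid.
These lines cover every point exactly once and meet every clique.
Hence $\gamma(G)\le2n'/d=|V(G)|/k$.
\end{proof}

We can now finish the proofs.
Claim~\ref{clm:poly} gives Theorem~\ref{thm:poly}.
If $s=k^{o(1)}$ and $t\le k^{1-\eta}$, then for every fixed $C$ we eventually have $t\le k/s^C$, so $c_k(K_{s,t})\to0$ by Theorem~\ref{thm:main}.
Otherwise $s\ge k^\delta$ for some $\delta>0$ and infinitely many $k$, and Theorem~\ref{thm:poly} applies.
This proves Corollary~\ref{cor:threshold}.

Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:weight} and Claim~\ref{clm:sharp}.
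A fixed bipartite graph $H$ is contained in some $K_{s,s}$, and if $H$ has a cycle, then graphs of large girth are $H$-free.
If $H$ is not bipartite, then $K_{k,k}$ is $H$-free and attains Rosenfeld's bound.
This proves Corollary~\ref{cor:H}.

Finally, every $k$-regular graph $G$ has $\gamma(G)\ge\frac{|V(G)|}{k+1}$, so $r_k(H)\le(k+1)c_k(H)$.
This gives the upper bounds in Theorem~\ref{thm:ratio}, and Claims~\ref{clm:poly} and~\ref{clm:sharp} give the lower bounds.

\end{document}
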